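\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\Omega}
\newcommand{\dM}{\overline\partial_M}
\newcommand{\x}{\underline x}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\title[The Fueter Theorem for Dunkl monogenic functions]{The Fueter Theorem for Dunkl monogenic functions\\ and arbitrary reflection groups}
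\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Fueter Theorem over real alternative *-algebras from functions with axial symmetries to all Dunkl monogenic functions and to all finite reflection groups. Let $k$ and $k'$ be real multiplicities, possibly attached to different root systems. We prove that the $p$-th power of the Dunkl Laplacian of $k'$ maps $k$-monogenic functions to $k'$-monogenic functions if and only if the values of $k'-k$ are non-negative integers and $p$ is at least their sum $N$. If $k'$ is nonsingular, the map with $p=N$ is onto on convex invariant domains, and we find its kernel when $k$ is nonsingular too. In particular, on such domains every monogenic function is a Fueter image. Perotti's general Fueter Theorem is a special case, and we obtain its inverse.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to remove the axial symmetry from the Fueter Theorem, and to determine all pairs of Dunkl--Cauchy--Riemann operators between which the theorem holds. Fueter \cite{Fueter} discovered that the Laplacian of $\R^4$ turns the quaternionic functions induced by holomorphic functions into regular ones. Sce \cite{Sce} and Qian \cite{Qian} carried the construction over to Clifford algebras, and Dentoni and Sce \cite{DS} to the octonions. Versions for partial-slice monogenic and $T$-regular functions are proved in \cite{XS,HSX1,GS}.

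Binosi and Perotti \cite{BP}, following \cite{BDL}, realized these function theories inside Dunkl theory. Let $M$ be a hypercomplex subspace of dimension $n+1$ of a real alternative *-algebra. A partition $\PP$ of $\{1,\ldots,n\}$ into $\ell$ blocks defines the space $\F_\PP(\OO)$ of \emph{$\PP$-Dunkl-regular functions}. These are Dunkl monogenic for the group $\Z_2^n$, and they are also \emph{$\PP$-slice}, which means that they have an axial symmetry in each block of variables. Perotti's general Fueter Theorem \cite[Corollary 39]{P} states that, when all blocks have odd cardinality, $\Delta_M^{(n-\ell)/2}$ maps $\F_\PP(\OO)$ into the $\PP$-slice monogenic functions.

Other reflection groups appear in \cite{FCK} and \cite{BDL}, where the functions to be transformed are still built from holomorphic functions of one variable. For partial-slice monogenic functions, which correspond to a single non-trivial block, Huo, Sabadini and Xu have recently studied the fractional version of the theorem \cite{HSX2}, and they have found the kernel and a right inverse of the Fueter--Sce map on balls \cite{HSX3}. The inverse problem in the slice case goes back to \cite{CSS}. All these results rest on an axial structure.

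We show that no such structure is needed. We regard a multiplicity $k$ as a real function on the mirrors of a finite reflection group $W_k$ acting on the imaginary part of $M$, extended by zero to the other hyperplanes. Let $D_k$ be its Dunkl--Cauchy--Riemann operator, $\Delta_k$ its Dunkl Laplacian and $\M_k(\OO)$ the space of smooth solutions of $D_kf=0$. Thus $\M_0(\OO)=\M(\OO)$ is the space of monogenic functions and $\Delta_0=\Delta_M$. Our main result combines Theorems \ref{teo:main} and \ref{teo:onto}. Throughout, $\N=\{0,1,2,\ldots\}$.

\begin{theorem*}
Let $k,k'$ be any two multiplicities, let $\OO\ne\emptyset$ be an open subset of $M$ invariant under $W_k$ and $W_{k'}$, and let $p\in\N$. Then
\[
\Delta_{k'}^p\,\M_k(\OO)\subseteq\M_{k'}(\OO)
\]
if and only if $k'-k$ takes values in $\N$ and $p\ge N:=\sum_H(k'(H)-k(H))$. If these conditions hold, $k'$ is nonsingular and $\OO$ is convex, then $\Delta_{k'}^N\,\M_k(\OO)=\M_{k'}(\OO)$.
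\end{theorem*}

Non-negative multiplicities and integer multiplicities are nonsingular. So, taking $k'=0$, each root system with negative integer multiplicities $k$ gives a Fueter Theorem: the power $\Delta_M^{N}$ of the Euclidean Laplacian, with $N=-\sum_Hk(H)$, sends \emph{every} function in $\M_k(\OO)$ to a monogenic function. The exponent is optimal, and on convex domains \emph{every} monogenic function is obtained.

If $\PP$ is an odd partition, $\F_\PP(\OO)$ lies in such a space $\M_k(\OO)$, with $W_k\subseteq\Z_2^n$ and $N=(n-\ell)/2$. It is a small subspace: its homogeneous polynomials of degree $d$ depend on $\binom{\ell+d-1}{d}$ coefficients in the algebra, against $\binom{n+d-1}{d}$ for $\M_k(\OO)$. Our theorem therefore contains Perotti's and drops its sliceness hypothesis. It also gives the range and the kernel of Perotti's map, for any number of blocks (Corollary \ref{cor:regular}).

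The proof identifies the Fueter map with a shift operator, that is, an operator which intertwines the Dunkl operators of $k$ and $k'$. Shift operators on invariant functions are classical (see \cite{Heckman}). Nonsymmetric ones, for trigonometric Dunkl operators, were announced by Opdam and Toledano-Laredo \cite[Theorem 6.2]{OT}. The use of iterated commutators with the Laplacian comes from Heckman \cite{Heckman} and, for Calogero--Moser operators, from Berest \cite{Berest}; see also \cite{CFV}. What we need is a commutator formula for the nonsymmetric rational shift operator, valid for multiplicities of any sign and for two different groups. We derive it from the Macdonald--Dunkl Gaussian identity.

We do not decide surjectivity when $k'$ is singular. Fractional powers of the Laplacian are not considered here.

The paper is organized as follows. Section \ref{sec:pre} fixes the notation and lists the facts we use from Dunkl theory. Section \ref{sec:shift} constructs the shift operators and extends Dunkl's intertwining operator to convex domains. Section \ref{sec:main} contains the Fueter Theorem, its inverse, the application to Dunkl-regular functions and some examples.

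\section{Preliminaries}\label{sec:pre}

\subsection{Hypercomplex subspaces}

Let $\Aa$ be a finite-dimensional real alternative *-algebra with unity, and let $M\subseteq\Aa$ be a hypercomplex subspace of dimension $n+1\ge2$ (see \cite[\S2.1]{P}). Fix an orthonormal hypercomplex basis $(v_0=1,v_1,\ldots,v_n)$, with coordinates $x_0,\ldots,x_n$. The only algebraic property we use is
\begin{equation}\label{eq:clifford}
v_i(v_ja)+v_j(v_ia)=-2\delta_{ij}a\qquad(1\le i,j\le n,\ a\in\Aa).
\end{equation}
It holds for every orthonormal basis of the span of $v_1,\ldots,v_n$, and the Cauchy--Riemann operator $\dM=\sum_{i=0}^nv_i\partial_{x_i}$ does not depend on that basis.

We write $\Pol$ for the real polynomials on $M$, and $\xi^*=\langle\xi,\cdot\rangle$ for $\xi\in M$. Operators on real functions act componentwise on $\Aa$-valued functions, so they commute with left multiplication by constants.

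\subsection{Multiplicities and Dunkl operators}

For a linear hyperplane $H$ of $M$, let $\alpha_H$ be a unit normal and $s_H$ the reflection in $H$.

\begin{definition}
A \emph{multiplicity} is a real function $k$ on the set of hyperplanes of $M$ containing $\R$, which has finite support $\HH_k$ and is invariant under $s_H$ for every $H\in\HH_k$. These reflections generate a finite group $W_k$. We write $k\preceq k'$ if $k'-k$ takes values in $\N$.
\end{definition}

The \emph{Dunkl operators} of $k$ are
\[
T_\xi=T_\xi(k)=\partial_\xi+\sum_Hk(H)\langle\alpha_H,\xi\rangle\frac{1-s_H}{\alpha_H^*}\qquad(\xi\in M).
\]
They act on $\Pol$, lowering the degree by one, and on $C^\infty(\OO)$ for every $W_k$-invariant open set $\OO$. They commute \cite{Dunkl89}, so $Q(T)$ is defined for $Q\in\Pol$. We put
\[
\underline D_k=\sum_{i=1}^nv_iT_{v_i},\qquad D_k=\partial_{x_0}+\underline D_k,\qquad \M_k(\OO)=\{f\in C^\infty(\OO,\Aa)\;|\;D_kf=0\}.
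\]
By \eqref{eq:clifford}, $(\partial_{x_0}-\underline D_k)D_k$ is the \emph{Dunkl Laplacian}
\begin{equation}\label{eq:laplacian}
\Delta_k=\sum_{i=0}^nT_{v_i}^2=\Delta_M+\sum_Hk(H)\left(\frac{2}{\alpha_H^*}\partial_{\alpha_H}-\frac{1-s_H}{(\alpha_H^*)^2}\right).
\end{equation}
Hence $\Delta_kf=0$ for every $f\in\M_k(\OO)$.

All these operators on real functions belong to the algebra $\RR$ of finite sums $\sum_{g}L_g\,g$, where $g\in O(M)$ and the $L_g$ are differential operators with rational coefficients. An element of $\RR$ which kills $\Pol$ is zero. Indeed, at a generic point $x$ the finitely many points $g^{-1}x$ are distinct, and the jets of a polynomial at these points can be prescribed at will. An identity in $\RR$ between expressions in polynomials and in the Dunkl operators of $k$ and $k'$ holds on $C^\infty(\OO)$ whenever $\OO$ is invariant under $W_k$ and $W_{k'}$: it holds off finitely many hyperplanes, and then everywhere by continuity.

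\subsection{Facts from Dunkl theory}\label{sec:facts}

The \emph{Fischer form} of $k$ is $[P,Q]_k=(P(T)Q)(0)$, for $P,Q\in\Pol$. Homogeneous polynomials of different degrees are orthogonal, and $[\xi^*P,Q]_k=[P,T_\xi Q]_k$. For $k\ge0$ set $w_k=\prod_H|\alpha_H^*|^{2k(H)}$ and $c_k=\int_Me^{-|x|^2/2}w_k\,dx$. The Macdonald--Dunkl identity (\cite{Dunkl91}, see also \cite[\S3]{deJeu}) reads
\begin{equation}\label{eq:macdonald}
c_k[P,Q]_k=\int_M(e^{-\Delta_k/2}P)(e^{-\Delta_k/2}Q)\,e^{-|x|^2/2}w_k\,dx.
\end{equation}
So the Fischer form is a scalar product for $k\ge0$. It is symmetric for every $k$, because it depends polynomially on $k$.

A multiplicity is \emph{nonsingular} if the constants are the only polynomials killed by all the $T_\xi$ \cite{DJO}. This is the case if $k\ge0$. It is also the case if $k$ is integer-valued, since then $\Pol\otimes\mathbb C$ is a simple module over the rational Cherednik algebra \cite[\S2]{BEG}.

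Let $e_x=e^{\langle x,\cdot\rangle}$ and define
\[
\Lambda_kP(x)=[e_x,P]_k=\sum_{d\ge0}\frac1{d!}(T_x^dP)(0)\qquad(P\in\Pol).
\]
The map $\Lambda_k$ preserves degrees, commutes with $W_k$, and satisfies $\Lambda_k1=1$ and $\partial_\xi\Lambda_k=\Lambda_kT_\xi$. If $k$ is nonsingular, induction on the degree shows that $\Lambda_k$ is bijective. Its inverse $V_k$ is \emph{Dunkl's intertwining operator}.

For $k\ge0$ we use two further results; see \cite[\S2 and \S5]{deJeu} and \cite{Trimeche}.
\begin{itemize}
\item[(A)] $V_k$ extends to a topological automorphism of $C^\infty(M)$. If $f$ vanishes on an open convex $W_k$-invariant set, so does $V_kf$.
\item[(B)] Let $E_\lambda=V_k(e^{i\langle\lambda,\cdot\rangle})$, so that $T_\xi E_\lambda=i\langle\lambda,\xi\rangle E_\lambda$ and $E_\lambda(0)=1$. The map $\varphi\mapsto\int_M\varphi(\lambda)E_\lambda w_k(\lambda)\,d\lambda$ is a topological automorphism of the Schwartz space. On this space the operators $T_\xi$ are antisymmetric with respect to $w_k\,dx$.
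\end{itemize}

\section{Shift operators}\label{sec:shift}

\subsection{A commutator formula}

Given multiplicities $k,k'$ and $X\in\RR$, we put
\[
\ad_{k',k}X=\tfrac12(\Delta_{k'}X-X\Delta_k).
\]
If $k\preceq k'$, we set $m=k'-k$, $N=\sum_Hm(H)$ and
\[
\Theta=\prod_H(\alpha_H^*)^{2m(H)},\qquad S=S_{k',k}=\frac1{N!}\ad_{k',k}^N(1),\qquad B=B_{k,k'}=\frac1{N!}\ad_{k,k'}^N(\Theta).
\]
The operators $S$ and $B$ are homogeneous of degrees $-2N$ and $0$. We write $T_\xi=T_\xi(k)$ and $T'_\xi=T_\xi(k')$.

\begin{proposition}\label{pro:shift}
If $k\preceq k'$, then for every $\xi\in M$ the following identities hold in $\RR$:
\begin{equation}\label{eq:shift}
ST_\xi=T'_\xi S,\qquad BT'_\xi=T_\xi B,\qquad SB=\Theta(T'),\qquad BS=\Theta(T).
\end{equation}
In particular, $\ad_{k',k}^{N+1}(1)=0$ and $\ad_{k,k'}^{N+1}(\Theta)=0$.
\end{proposition}

\begin{proof}
The last assertion follows from the first two identities. Call the pair $(k,k')$ \emph{good} if \eqref{eq:shift} holds.

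\emph{Step 1: if $k\ge0$, the pair is good.} Consider on $\Pol$ the scalar products $(\cdot,\cdot)=c_k[\cdot,\cdot]_k$ and $(\cdot,\cdot)'=c_{k'}[\cdot,\cdot]_{k'}$. Let $U_j=\ad_{k',k}^j(1)/j!$ and $\widetilde U_j=\ad_{k,k'}^j(\Theta)/j!$. On $\Pol$ we have
\[
U:=e^{\Delta_{k'}/2}e^{-\Delta_k/2}=\sum_{j\ge0}U_j,\qquad \widetilde U:=e^{\Delta_k/2}\,\Theta\,e^{-\Delta_{k'}/2}=\sum_{j\ge0}\widetilde U_j.
\]
Since $w_{k'}=\Theta w_k$, formula \eqref{eq:macdonald} gives $(UP,Q)'=(P,\widetilde UQ)$. The operator $U_j$ has degree $-2j$, while $\widetilde U_j$ has degree $2N-2j$. Taking $P,Q$ homogeneous, we deduce $(U_jP,Q)'=(P,\widetilde U_{N-j}Q)$ for $0\le j\le N$. The cases $j=N$ and $j=0$ are
\[
(SP,Q)'=(P,\Theta Q),\qquad (P,Q)'=(P,BQ).
\]
Thus $S$ is the adjoint of multiplication by $\Theta$, and $B$ is the adjoint of the identity map between the two inner product spaces. Moreover $T_\xi$ and $T'_\xi$ are the adjoints of multiplication by $\xi^*$ in the respective spaces. The four identities \eqref{eq:shift} are then the adjoints of $\xi^*\Theta=\Theta\xi^*$, $\xi^*\cdot1=1\cdot\xi^*$, $1\cdot\Theta=\Theta$ and $\Theta\cdot1=\Theta$. They hold on $\Pol$, hence in $\RR$.

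\emph{Step 2: translation.} Let $\chi$ be the indicator function of a subset of $\HH_k\cap\HH_{k'}$ which is invariant under $W_k$ and $W_{k'}$. Then $k+t\chi\preceq k'+t\chi$ are multiplicities for every $t\in\R$. For these pairs $N$ and $\Theta$ do not depend on $t$, and both sides of each identity in \eqref{eq:shift} are polynomial in $t$. So $(k,k')$ is good if $(k+t\chi,k'+t\chi)$ is good for all large $t$. In particular, by Step 1, a pair is good whenever the sets $\{k<0\}$ and $\{k'<0\}$ coincide.

\emph{Step 3: if $(k,k')$ is good, so is $(-k',-k)$.} Let $\tau$ be the anti-automorphism of $\RR$ which fixes rational functions and sends $\partial_\xi$ to $-\partial_\xi$ and $g$ to $\det(g)g^{-1}$. It is the formal transposition composed with the automorphism $g\mapsto\det(g)g$. We have
\[
\tau\Big(\frac1{\alpha_H^*}(1-s_H)\Big)=(1+s_H)\frac1{\alpha_H^*}=\frac1{\alpha_H^*}(1-s_H),
\]
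and therefore $\tau(T_\xi(k))=-T_\xi(-k)$. It follows that $\tau(S_{k',k})=(-1)^NS_{-k,-k'}$ and $\tau(B_{k,k'})=(-1)^NB_{-k',-k}$. Since $\Theta$ is even, applying $\tau$ to \eqref{eq:shift} proves the claim.

\emph{Step 4: if $k\preceq k''\preceq k'$ and $(k,k'')$, $(k'',k')$ are good, so is $(k,k')$.} The Leibniz rule
\[
\ad_{k',k}(XY)=(\ad_{k',k''}X)Y+X\ad_{k'',k}Y
\]
and its analogue for $\ad_{k,k'}$ apply to $1=1\cdot1$ and to $\Theta=\Theta_1\Theta_2$, where $\Theta_1,\Theta_2$ are the polynomials of the two pairs. By the last assertion of the proposition for these pairs, only one term of each expansion survives:
\begin{equation}\label{eq:compose}
S_{k',k}=S_{k',k''}S_{k'',k},\qquad B_{k,k'}=B_{k,k''}B_{k'',k'}.
\end{equation}
The identities \eqref{eq:shift} follow at once.

\emph{Step 5: the general case.} The set $Z$ where $k$ is not an integer is also the set where $k'$ is not an integer. By Step 2, applied to its indicator function, we may assume that $k>0$ on $Z$. Define $k''$ to be $k$ on $\{k>0\}$, to be $k'$ on $\{k'<0\}$, and to be $0$ elsewhere. Then $k\preceq k''\preceq k'$. The support of $k''$ lies in $\HH_k\cap\HH_{k'}$, so its reflections preserve $k$ and $k'$, and hence $k''$. Thus $k''$ is a multiplicity.

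Since $\{k''<0\}=\{k'<0\}$, the pair $(k'',k')$ is good by Step 2. Since $\{k''>0\}=\{k>0\}$, the pair $(-k'',-k)$ is good for the same reason, and $(k,k'')$ is good by Step 3. Step 4 completes the proof.
\end{proof}

\begin{lemma}\label{lem:b}
If $k\preceq k'$ are both nonsingular, there is a constant $b\ne0$ such that, on $\Pol$,
\[
B=b\,V_k\Lambda_{k'},\qquad\Theta(\partial)\Lambda_k=b\,\Lambda_{k'}S.
\]
\end{lemma}

\begin{proof}
The map $\Lambda_kBV_{k'}$ preserves degrees and commutes with every $\partial_\xi$, so it is a scalar $b$. We have $b\neq0$ because $SB=\Theta(T')=V_{k'}\Theta(\partial)\Lambda_{k'}\ne0$. Finally, $\Theta(\partial)\Lambda_k=\Lambda_k\Theta(T)=\Lambda_kBS=b\Lambda_{k'}S$.
\end{proof}

\subsection{The intertwining operator on convex sets}\label{sec:local}

This subsection is needed only for the inverse theorem. Let $W=W_k$.

\begin{definition}
An open set $\OO\subseteq M$ is \emph{$W$-convex} if it contains the convex hull of the orbit $Wx$ for every $x\in\OO$. A continuous linear operator $A$ on $C^\infty(M)$ is \emph{$W$-local} if $Af$ vanishes on $U$ whenever $U$ is open, convex and $W$-invariant and $f$ vanishes on $U$.
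\end{definition}

The $W$-local operators form an algebra. It contains the multiplications by polynomials, the group $W$, the Dunkl operators of $W$, and the operators
\[
I_Hf(y+t\alpha_H)=\int_{-t}^tf(y+s\alpha_H)\,ds\qquad(H\in\HH_k,\ y\in H).
\]
A $W$-local operator $A$ acts on $C^\infty(\OO)$ for every $W$-convex $\OO$. Indeed, $\OO$ is covered by open convex invariant sets $U\Subset\OO$. On such a set we define $Af$ as $Af_U$, where $f_U\in C^\infty(M)$ agrees with $f$ on $U$. The definitions agree on intersections, which are again convex and invariant.

On a compact subset of $\OO$, the function $Af$ depends only on the values of $f$ near some compact subset of $\OO$. The same holds for compositions of such operators, even if they belong to different groups for which $\OO$ is convex in this sense. By a cutoff and the density of $\Pol$ in $C^\infty(M)$, identities between these compositions pass from $\Pol$ to $C^\infty(\OO)$.

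\begin{proposition}\label{pro:local}
If $k$ is nonsingular, then $V_k$ and $\Lambda_k$ extend to $W$-local operators. Consequently, for every $W$-convex $\OO$ they are mutually inverse bijections of $C^\infty(\OO)$, and $V_k\M(\OO)=\M_k(\OO)$.
\end{proposition}

\begin{proof}
\emph{The case $k\ge0$.} In view of (A), we only have to prove that $\Lambda_kf$ vanishes on an open convex invariant set $U$ if $f$ does. We use a standard finite propagation argument; related support theorems are in \cite{deJeu,AAS}. By continuity of $\Lambda_k$ we may assume that $f$ is real and has compact support. The set $U$ contains a $W$-fixed point, and translation by this point commutes with $\Lambda_k$. So we may assume $0\in U$.

Fix $z\in U$. By (B), $f=\int\varphi(\lambda)E_\lambda w_k(\lambda)\,d\lambda$ for a Schwartz function $\varphi$. Put
\[
u(t,\cdot)=\operatorname{Re}\int_M\varphi(\lambda)e^{it\langle\lambda,z\rangle}E_\lambda\,w_k(\lambda)\,d\lambda.
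\]
This is a smooth curve in the Schwartz space, with $\partial_tu=T_zu$ and $u(0,\cdot)=f$. Since $\Lambda_kE_\lambda=e^{i\langle\lambda,\cdot\rangle}$, we have $u(1,0)=\Lambda_kf(z)$.

Let $\rho$ be the gauge function of $U$, so that $U=\{\rho<1\}$ and $a:=\rho(z)<1$. Convolving $\rho$ with a radial mollifier of small support gives a smooth $W$-invariant function $\tilde\rho\ge\rho$, with bounded derivatives, such that $\partial_z\tilde\rho\le a$ and $\tilde\rho(0)<1-a$. Let $\eta$ be a smooth non-increasing function on $\R$, positive on $(-\infty,1)$ and zero elsewhere. Set
\[
\phi(t,y)=\eta(\tilde\rho(y)+at),\qquad e(t)=\int_M\phi\,u^2w_k\,dy\qquad(0\le t\le1).
\]
As $\phi$ is $W$-invariant, $T_z(\phi u)=\phi T_zu+(\partial_z\phi)u$. Antisymmetry then gives $2\int\phi uT_zu\,w_k=-\int(\partial_z\phi)u^2w_k$. Therefore
\[
e'(t)=\int_M\eta'(\tilde\rho+at)\,(a-\partial_z\tilde\rho)\,u^2w_k\,dy\le0.
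\]
We have $e(0)=0$, because $f=0$ on $U$. Hence $e(1)=0$. Since $\phi(1,\cdot)>0$ near the origin, $\Lambda_kf(z)=u(1,0)=0$.

\emph{The general case.} Let $k'$ be obtained by adding a large integer to $k$ on $\HH_k$, so that $k\preceq k'$, $k'\ge0$ and $W_{k'}=W$. By Lemma \ref{lem:b}, $V_k=b^{-1}BV_{k'}$ extends to a $W$-local operator.

For $Q\in\Pol$ let $L_Q=Q(\partial)\Lambda_k$, that is, $L_QP(x)=[Qe_x,P]_k$. Let $J$ be the vector space of those $Q$ for which $L_Q$ extends to a $W$-local operator. It is $W$-stable, and it contains $\Theta$ by Lemma \ref{lem:b}. The product rule gives
\[
T_\xi(Qe_x)=(T_\xi Q)e_x+\langle\xi,x\rangle Qe_x+\sum_Hk(H)\langle\alpha_H,\xi\rangle(s_HQ)\frac{e_x-e_{s_Hx}}{\alpha_H^*}.
\]
If $x=y+t\alpha_H$ with $y\in H$, the last fraction equals $\int_{-t}^te_{y+s\alpha_H}\,ds$. We pair this identity with $P$ and use $[T_\xi\,\cdot\,,P]_k=[\,\cdot\,,\xi^*P]_k$. The result is
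\[
L_{T_\xi Q}=L_Q\,\xi^*-\xi^*L_Q-\sum_Hk(H)\langle\alpha_H,\xi\rangle\,I_HL_{s_HQ}.
\]
So $J$ is stable under all the $T_\xi$. A non-zero element of $J$ of least degree is killed by all of them, and is constant because $k$ is nonsingular. Thus $1\in J$, and $\Lambda_k=L_1$ extends to a $W$-local operator.

The last statement of the proposition follows from $D_kV_k=V_k\dM$.
\end{proof}

\section{The Fueter Theorem and its inverse}\label{sec:main}

\begin{theorem}[Fueter Theorem for Dunkl monogenic functions]\label{teo:main}
Let $k,k'$ be multiplicities and let $p\in\N$. Let $\OO\ne\emptyset$ be open and invariant under $W_k$ and $W_{k'}$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Delta_{k'}^pf\in\M_{k'}(\OO)$ for every $f\in\M_k(\OO)$;
\item[(ii)] $\Delta_{k'}^pf\in\M_{k'}(M)$ for every polynomial $f\in\M_k(M)$;
\item[(iii)] $k\preceq k'$ and $p\ge N=\sum_H(k'(H)-k(H))$.
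\end{itemize}
If $k\preceq k'$, then every $f\in C^\infty(\OO,\Aa)$ with $\Delta_kf=0$ satisfies
\begin{equation}\label{eq:fueter}
\Delta_{k'}^Nf=2^NN!\,S_{k',k}f,\qquad\Delta_{k'}^{N+1}f=0.
\end{equation}
\end{theorem}

We give two consequences before the proof. The first is the case $k'=0$.

\begin{corollary}\label{cor:euclid}
Some power of the Euclidean Laplacian maps $\M_k(\OO)$ into $\M(\OO)$ if and only if $-k$ takes values in $\N$. The least such power is $N=-\sum_Hk(H)$, and every $f\in\M_k(\OO)$ satisfies $\dM\Delta_M^Nf=0$ and $\Delta_M^{N+1}f=0$.\qed
\end{corollary}

The second shows that the recursion behind Perotti's Fueter trees \cite[Theorem 37]{P} needs no sliceness either. Let $\epsilon_i$ be the indicator function of the hyperplane $\{x_i=0\}$ and $r_i$ the reflection in it. Let $\delta_2^i=x_i^{-2}(1-r_i)-2x_i^{-1}\partial_{x_i}$, as in \cite{P}.

\begin{corollary}\label{cor:trees}
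Let $k=\sum_{i=1}^nk_i\epsilon_i$ with arbitrary $k_i\in\R$, and let $\OO$ be $\Z_2^n$-invariant. If $f\in\M_k(\OO)$, then
\[
\Delta_Mf=\sum_{i=1}^nk_i\,\delta_2^if\qquad\text{and}\qquad\delta_2^if\in\M_{k+\epsilon_i}(\OO).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:laplacian} and $\Delta_kf=0$, we have $\Delta_Mf=\sum_ik_i\delta_2^if$ and $\Delta_{k+\epsilon_i}f=-\delta_2^if$. Now apply Theorem \ref{teo:main} with $N=1$.
\end{proof}

More generally, by \eqref{eq:compose}, every chain of multiplicities $k\preceq k''\preceq\cdots\preceq k'$ factors the Fueter map through the corresponding spaces of Dunkl monogenic functions.

\begin{proof}[Proof of Theorem \ref{teo:main}]
If $\Delta_kf=0$, the definition of $\ad_{k',k}$ gives
\begin{equation}\label{eq:adf}
\Delta_{k'}^jf=2^j\ad_{k',k}^j(1)f\qquad(j\in\N).
\end{equation}
Together with Proposition \ref{pro:shift}, this proves \eqref{eq:fueter}.

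(iii)$\Rightarrow$(i). The first identity in \eqref{eq:shift} gives $D_{k'}S=SD_k$. So for $f\in\M_k(\OO)$ the function $\Delta_{k'}^Nf=2^NN!\,Sf$ lies in $\M_{k'}(\OO)$. The higher powers vanish.

(i)$\Rightarrow$(ii). A polynomial which vanishes on $\OO$ is zero.

(ii)$\Rightarrow$(iii). Let $A_j=\ad_{k',k}^j(1)$. Given a real polynomial $P$ in $x_1,\ldots,x_n$, its Cauchy--Kovalevskaya extension $f=\sum_{j}(-x_0)^j\underline D_k^jP/j!$ is a polynomial in $\M_k(M)$. By (ii), $\Delta_{k'}^{p+1}f=0$, so $A_{p+1}f=0$ by \eqref{eq:adf}. The term $\partial_{x_0}^2$ cancels in the commutators, so $A_{p+1}$ acts on the variables $x_1,\ldots,x_n$ only. Setting $x_0=0$ we obtain $A_{p+1}P=0$. Hence $A_{p+1}$ kills $\Pol$, and $A_{p+1}=0$ in $\RR$.

We now compute its principal symbol. Put $m=k'-k$. By \eqref{eq:laplacian}, reflections occur in $\Delta_k$ and $\Delta_{k'}$ only in terms of order zero. Moreover $\Delta_M$ commutes with $O(M)$, so commutation with it raises the order of an element of $\RR$ by at most one. By induction, $A_j=a_j(x,\partial)+Y_j$, where $Y_j\in\RR$ has order less than $j$ and $a_j(x,\xi)$ is homogeneous of degree $j$ in $\xi$, with
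\[
a_0=1,\qquad a_{j+1}=\partial_\xi a_j+\sum_Hm(H)\frac{\langle\alpha_H,\xi\rangle}{\langle\alpha_H,x\rangle}\,a_j.
\]
Here $\partial_\xi$ acts on the variable $x$. If $\theta=\prod_H|\alpha_H^*|^{m(H)}$, the recursion says that $a_j=\theta^{-1}\partial_\xi^j\theta$ off the hyperplanes in the support of $m$.

Since $a_{p+1}=0$ for all $\xi$, the function $\theta$ is a polynomial of degree at most $p$ on each chamber of this arrangement. Let $y$ lie on exactly one hyperplane $H$ of the arrangement. For small $t>0$, the function $\theta(y+t\alpha_H)$ is a polynomial in $t$, and it is asymptotic to $ct^{m(H)}$ with $c>0$. Hence $m(H)\in\N$. Then $\theta$ has degree $N$ on each chamber, and $N\le p$.
\end{proof}

\begin{remark}
Some smoothness across the mirrors must be assumed. For $k=-\epsilon_1$, the $C^1$ function $f=x_1|x_1|$ solves $D_kf=0$, but $\Delta_Mf=2\operatorname{sign}(x_1)$. Dunkl-regular functions are automatically smooth (Lemma \ref{lem:restrict}).
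\end{remark}

\subsection{Range and kernel}

\begin{theorem}[Inverse Fueter Theorem]\label{teo:onto}
Let $k\preceq k'$, with $k'$ nonsingular. Let $\OO$ be $W_k$-convex and $W_{k'}$-convex, for instance convex and invariant under both groups. Then
\[
\Delta_{k'}^N:\M_k(\OO)\to\M_{k'}(\OO)
\]
is surjective. More precisely, for every $g\in\M_{k'}(\OO)$ there is $h\in\M(\OO)$ with $\Theta(\partial)h=\Lambda_{k'}g$, and
\[
f=(2^NN!)^{-2}\,\Delta_k^N(\Theta\,V_{k'}h)
\]
is a preimage of $g$. If $k$ is nonsingular too, the kernel is $\{f\in\M_k(\OO)\;|\;\Theta(T)f=0\}$.
\end{theorem}

\begin{proof}
We first show that $\partial_{\alpha_H}$ maps $\M(\OO)$ onto itself for every $H\in\HH_k\cup\HH_{k'}$. Choose the basis so that $v_1=\alpha_H$, and write $\dM=\overline\partial_H+v_1\partial_{x_1}$. The set $\OO$ contains the segment from $x$ to $s_Hx$ for every $x\in\OO$. Given $G\in\M(\OO)$ and a smooth function $F_0$ on $\OO\cap H$, we can therefore define
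\[
F(y+tv_1)=F_0(y)+\int_0^tG(y+sv_1)\,ds\qquad(y\in\OO\cap H).
\]
Then $\partial_{x_1}F=G$. Since $\overline\partial_HG=-v_1\partial_{x_1}G$, we get
\[
\dM F(y+tv_1)=\overline\partial_HF_0(y)+v_1G(y).
\]
The Laplacian of $H$ is $\overline\partial_H$ composed with its conjugate, and it is surjective on the smooth functions of any open set \cite[\S10.6 and \S10.8]{Hormander}. So $F_0$ can be chosen to make $F$ monogenic.

It follows that $\Theta(\partial)$ maps $\M(\OO)$ onto itself. Let $g\in\M_{k'}(\OO)$. By Proposition \ref{pro:local}, $\Lambda_{k'}g$ is monogenic, so $h$ exists, and $u=V_{k'}h$ belongs to $\M_{k'}(\OO)$. Since $\Delta_{k'}u=0$, the function $f$ in the statement equals $(2^NN!)^{-1}Bu$. By \eqref{eq:shift}, $D_kBu=BD_{k'}u=0$, so $f\in\M_k(\OO)$. By \eqref{eq:fueter} and \eqref{eq:shift},
\[
\Delta_{k'}^Nf=SBu=\Theta(T')V_{k'}h=V_{k'}\Theta(\partial)h=g.
\]

If $k$ is nonsingular, Lemma \ref{lem:b} and Proposition \ref{pro:local} show that $B=bV_k\Lambda_{k'}$ is injective on $C^\infty(\OO)$. Hence $Sf=0$ if and only if $\Theta(T)f=BSf=0$.
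\end{proof}

\subsection{Dunkl-regular functions}

Let $\PP=\{A_1,\ldots,A_\ell\}$ be a partition of $\{1,\ldots,n\}$. Put $\x_{A_j}=\sum_{i\in A_j}x_iv_i$ and $\mu_j=(|A_j|-1)/2$. Let $\OO\ne\emptyset$ be open and \emph{$\PP$-circular}, that is, invariant under the orthogonal transformations of each $\x_{A_j}$.

We recall some facts from \cite[\S3.3]{P}. A $C^1$ function $f$ is \emph{$\PP$-slice} if, for each $j$, it has the form $F_\emptyset+JF_1$. Here $\x_{A_j}=\beta J$ with $|J|=1$, and $F_\emptyset,F_1$ do not depend on $J$ and are even and odd in $\beta$, respectively. For such $f$ the function
\begin{equation}\label{eq:spherical}
f'_{s,A_j}=-v_i\frac{f-r_if}{2x_i}
\end{equation}
is the same for all $i\in A_j$. The space $\F_\PP(\OO)$ consists of the $\PP$-slice functions killed by
\[
D_\PP f=\dM f+2\sum_{j=1}^\ell\mu_jf'_{s,A_j}.
\]
The operators $\dM$, $2\partial_{x_0}-\dM$ and $D_\PP$ preserve smooth $\PP$-slice functions.

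Choose $a_j\in A_j$ for each $j$. Let $M'$ be the hypercomplex subspace spanned by $1,v_{a_1},\ldots,v_{a_\ell}$, and let $\OO'=\OO\cap M'$. We regard $\mu=\sum_j\mu_j\epsilon_{a_j}$ as a multiplicity both on $M$ and on $M'$. By \eqref{eq:spherical}, on $M$ we have
\begin{equation}\label{eq:DP}
D_\PP f=D_{-\mu}f\qquad\text{for every $\PP$-slice function $f$.}
\end{equation}
Note that $-\mu$ is in general not one of the $\PP$-admissible multiplicities of \cite{P}. It is integer-valued exactly when $\PP$ is odd.

\begin{lemma}\label{lem:restrict}
Restriction to $\OO'$ is a bijection from the smooth $\PP$-slice functions on $\OO$ onto $C^\infty(\OO',\Aa)$. It transforms $D_\PP$, $\dM$, $\Delta_M$ into the operators $\overline\partial_{M'}$, $D_\mu$, $\Delta_\mu$ of $M'$. Every element of $\F_\PP(\OO)$ is smooth.
\end{lemma}

\begin{proof}
The components $F_\emptyset,F_1$ for the block $A_j$ are determined by the values of $f$ at $J=\pm v_{a_j}$. Applying this to each block in turn, we see that a $C^1$ $\PP$-slice function is determined by its restriction.

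Conversely, let $\varphi\in C^\infty(\OO',\Aa)$. Splitting $\varphi$ by parity, we can write $\varphi=\sum_{K\subseteq\{1,\ldots,\ell\}}X_K\varphi_K$. Here $X_K$ is the ordered composition of the left multiplications by $x_{a_j}v_{a_j}$ for $j\in K$, and $\varphi_K$ is smooth and even in every $x_{a_j}$. By Whitney's theorem \cite{Whitney}, $\varphi_K$ is a smooth function of $x_0$ and of the squares $x_{a_j}^2$. Replacing $x_{a_j}v_{a_j}$ by $\x_{A_j}$ and $x_{a_j}^2$ by $|\x_{A_j}|^2$ gives a smooth extension of $\varphi$ to $\OO$. It is $\PP$-slice, because left multiplications by vectors from different blocks anticommute.

Let $f$ be $\PP$-slice and $i\in A_j\setminus\{a_j\}$. On $\OO'$ we have $x_i=0$, so \eqref{eq:spherical} gives
\[
v_i\partial_{x_i}f=-f'_{s,A_j}=\tfrac12v_{a_j}\frac{f-r_{a_j}f}{x_{a_j}}.
\]
There are $2\mu_j$ such indices $i$. Summing over them and over $j$, we obtain $(\dM f)|_{\OO'}=D_\mu(f|_{\OO'})$ and $(D_\PP f)|_{\OO'}=\overline\partial_{M'}(f|_{\OO'})$. The claim for $\Delta_M=(2\partial_{x_0}-\dM)\dM$ follows.

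Finally, if $f\in\F_\PP(\OO)$, then $f|_{\OO'}$ is monogenic on $\OO'$, hence smooth. So $f$ coincides with the smooth extension constructed above.
\end{proof}

If $\PP$ is odd, \eqref{eq:DP} and the lemma give $\F_\PP(\OO)\subseteq\M_{-\mu}(\OO)$, with $\sum_j\mu_j=(n-\ell)/2$. Corollary \ref{cor:euclid} then contains the general Fueter Theorem of \cite{P}. We can also invert that theorem.

\begin{corollary}\label{cor:regular}
Let $\PP$ be an odd partition and $N=(n-\ell)/2$. Then $N$ is the least power of $\Delta_M$ which maps $\F_\PP(\OO)$ into $\M(\OO)$. Suppose moreover that $\OO'$ is $\Z_2^\ell$-convex, which holds if $\OO$ is convex. Then $\Delta_M^N$ maps $\F_\PP(\OO)$ onto the space of $\PP$-slice monogenic functions on $\OO$, and its kernel consists of the $f\in\F_\PP(\OO)$ such that
\[
\partial_{x_{a_1}}^{|A_1|-1}\cdots\partial_{x_{a_\ell}}^{|A_\ell|-1}f=0\quad\text{on $\OO'$.}
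\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:restrict}, restriction identifies $\F_\PP(\OO)$ with $\M(\OO')$, the $\PP$-slice monogenic functions with $\M_\mu(\OO')$, and $\Delta_M$ with $\Delta_\mu$. Apply Theorems \ref{teo:main} and \ref{teo:onto} on $M'$, with $k=0$ and $k'=\mu$.
\end{proof}

\subsection{Examples}

\subsubsection{Quaternions}
Let $M=\mathbb H$, with $v_1=i$ and $v_2=j$. Take the multiplicity $-\epsilon_1$. The equation
\[
\dM f=i\,\frac{f-r_1f}{x_1}
\]
is satisfied by all slice-regular functions, by \eqref{eq:DP}. On a convex $r_1$-invariant domain, the Laplacian of $\R^4$ maps its smooth solutions onto all Fueter-regular functions. For example,
\[
f=(x_0^2+x_1^2)x_2-2x_0x_1x_2\,i-\left(x_0x_1^2+\tfrac13x_0^3\right)j
\]
is a solution. Its Laplacian $4(x_2-x_0j)$ is Fueter-regular and is not a slice function.

The partitions of \cite{P} give one non-trivial Fueter Theorem on $\mathbb H$, whereas Corollary \ref{cor:euclid} gives infinitely many. With multiplicity $-1$ on all mirrors of the tetrahedral, octahedral or icosahedral reflection group, the Fueter map is $\Delta_M^6$, $\Delta_M^9$ or $\Delta_M^{15}$, respectively.

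\subsubsection{Clifford algebras}
Let $M=\R^{n+1}$ be the paravector space of the Clifford algebra $\R_n$. For $1\le q\le n$, let $k_q$ equal $-1$ on the hyperplanes $\{x_i=x_j\}$ with $1\le i<j\le q$, and $0$ elsewhere. Then $k_n\preceq k_{n-1}\preceq\cdots\preceq k_1=0$. On a convex domain invariant under permutations of $x_1,\ldots,x_n$, we obtain surjections
\[
\Delta_{k_{q-1}}^{q-1}:\M_{k_q}(\OO)\to\M_{k_{q-1}}(\OO)\qquad(2\le q\le n).
\]
Their composition is a non-zero multiple of $\Delta_M^{n(n-1)/2}$. The parity of $n$ plays no role.

\subsubsection{Octonions}
Let $M=\mathbb O$. Place the root system $E_7$ in $\operatorname{Im}\mathbb O\simeq\R^7$, and let $k=-1$ on its $63$ mirrors. On a convex invariant domain, $\Delta_M^{63}$ maps $\M_k(\OO)$ onto the octonionic monogenic functions, and no lower power maps it into them.

\begin{thebibliography}{99}

\bibitem{AAS} B. Amri, J.-P. Anker and M. Sifi, \emph{Three results in Dunkl theory}, arXiv:0904.3608.

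\bibitem{Berest} Yu. Berest, \emph{Huygens' principle and the bispectral problem}, in: The Bispectral Problem, CRM Proc. Lecture Notes 14, Amer. Math. Soc., 1998, 11--30.

\bibitem{BEG} Yu. Berest, P. Etingof and V. Ginzburg, \emph{Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. 118 (2003), 279--337.

\bibitem{BDL} G. Binosi, H. De Bie and P. Lian, \emph{Dunkl approach to slice regular functions}, arXiv:2407.06811.

\bibitem{BP} G. Binosi and A. Perotti, \emph{Dunkl regularity over alternative *-algebras}, arXiv:2602.01907.

\bibitem{CFV} O. A. Chalykh, M. V. Feigin and A. P. Veselov, \emph{Multidimensional Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. 206 (1999), 533--566.

\bibitem{CSS} F. Colombo, I. Sabadini and F. Sommen, \emph{The inverse Fueter mapping theorem}, Commun. Pure Appl. Anal. 10 (2011), 1165--1181.

\bibitem{DS} P. Dentoni and M. Sce, \emph{Funzioni regolari nell'algebra di Cayley}, Rend. Sem. Mat. Univ. Padova 50 (1973), 251--267.

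\bibitem{Dunkl89} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{Dunkl91} C. F. Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. 43 (1991), 1213--1227.

\bibitem{DJO} C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. 346 (1994), 237--256.

\bibitem{FCK} M. Fei, P. Cerejeiras and U. K\"ahler, \emph{Fueter's theorem and its generalizations in Dunkl--Clifford analysis}, J. Phys. A 42 (2009), 395209.

\bibitem{Fueter} R. Fueter, \emph{Die Funktionentheorie der Differentialgleichungen $\Delta u=0$ und $\Delta\Delta u=0$ mit vier reellen Variablen}, Comment. Math. Helv. 7 (1934), 307--330.

\bibitem{GS} R. Ghiloni and C. Stoppato, \emph{A manifold Fueter--Sce phenomenon in one hypercomplex variable}, arXiv:2511.04771.

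\bibitem{Heckman} G. J. Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic Analysis on Reductive Groups, Progr. Math. 101, Birkh\"auser, 1991, 181--191.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{HSX1} Q. Huo, I. Sabadini and Z. Xu, \emph{On the Fueter--Sce theorem and Cauchy--Kovalevskaya extensions over alternative *-algebras}, arXiv:2603.15014.

\bibitem{HSX2} Q. Huo, I. Sabadini and Z. Xu, \emph{On the Fueter--Sce--Qian theorem for partial-slice monogenic functions}, arXiv:2611.34239.

\bibitem{HSX3} Q. Huo, I. Sabadini and Z. Xu, \emph{Fueter--Sce mappings and topological isomorphisms for partial-slice monogenic functions}, arXiv:2612.02687.

\bibitem{deJeu} M. de Jeu, \emph{Paley--Wiener theorems for the Dunkl transform}, Trans. Amer. Math. Soc. 358 (2006), 4225--4250.

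\bibitem{OT} E. Opdam and V. Toledano-Laredo, \emph{On Harish-Chandra's isomorphism}, arXiv:2412.17525.

\bibitem{P} A. Perotti, \emph{Fueter trees for Dunkl-regular functions over alternative *-algebras}, arXiv:2604.12876.

\bibitem{Qian} T. Qian, \emph{Generalization of Fueter's result to $\R^{n+1}$}, Rend. Lincei Mat. Appl. 8 (1997), 111--117.

\bibitem{Sce} M. Sce, \emph{Osservazioni sulle serie di potenze nei moduli quadratici}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. 23 (1957), 220--225.

\bibitem{Trimeche} K. Trim\`eche, \emph{The Dunkl intertwining operator on spaces of functions and distributions and integral representation of its dual}, Integral Transforms Spec. Funct. 12 (2001), 349--374.

\bibitem{Whitney} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem{XS} Z. Xu and I. Sabadini, \emph{On the Fueter--Sce theorem for generalized partial-slice monogenic functions}, arXiv:2311.12545.

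\end{thebibliography}

\end{document}
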